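\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\series}{\R[[X,Y]]_0}
\newcommand{\VN}{V\~u Ng\d{o}c}

\title{A short proof of the semi-global classification\\
  of focus-focus singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of \VN's theorem that a formal power series
  classifies the neighbourhood of a simple focus-focus leaf up to
  symplectic equivalence. The neighbourhood is a quotient of the
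  linear model by a single map, and one explicit Hamiltonian removes
  the flat terms from this map.
\end{abstract}

\noindent\textbf{Keywords:} integrable system, Lagrangian foliation,
focus-focus singularity, action integral, normal form.

\noindent\textbf{Math. Class.:} 37J35, 53D12, 70H06, 70H15.

\section{Introduction}

One may look for a normal form of an integrable system near a point,
or near a whole leaf of its Lagrangian foliation. In the regular case
neither problem has moduli, by the theorems of Darboux--Carath\'eodory
and Liouville--Arnold. A focus-focus point has no local moduli either,
by a theorem of Eliasson \cite{eliasson}, and the topology around a
compact leaf through such a point is well understood \cite{zung}.
Moduli do appear in the \emph{semi-global} symplectic problem.
Following work of Dufour, Molino and Toulet in one degree of freedom
\cite{dmt}, \VN\ \cite{san} showed that they are the Taylor
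coefficients of a regularised action. Sepe and \VN\ \cite{sepe} later
corrected the statement to account for a finite group of symmetries,
and Pelayo and Tang \cite{pt} treated leaves with several singular
points.

These proofs start from Eliasson's theorem and go through a study of
the automorphisms of the local model. One determines which
diffeomorphisms of the base can be lifted to it. One then finds such a
diffeomorphism matching the periods of two given systems, lifts it,
and extends the lift around the leaf. In \cite{san} this takes two
deformation arguments and the solution of a cohomological equation; in
\cite{pt} the lift is given by a formula.

The purpose of this article is to prove the classification without
that study. We extend Eliasson's chart by the flow, which presents the
foliation as a quotient of the linear model by one map $T_S$. The
function $S$ arises as the generating function of a Lagrangian
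section, and the periods and the topology of the leaves are read off
the quotient. The invariance of the Taylor series of $S$ follows from
a single identity between actions. Finally, if $P$ is flat, $T_S$ is
conjugated to $T_{S+P}$ by the flow of the Hamiltonian
\eqref{equ:h}; this one step replaces the matching, the lifting and
the extension. The only results we quote are Eliasson's theorem, on
which the definition of the invariant already rests, and Borel's
lemma.

Several ingredients have earlier sources. Our quotient is the gluing
of \cite[Section~6]{san}, written as a smooth version of the Tate
curve; formulas for the gluing map appear in \cite{pt,abn}. Playing a
logarithm against a smooth function is an idea of \cite{san}, and it
is done along rays in \cite{pt}. The flow of \eqref{equ:h} covers the
isotopy of the base used in \cite[Lemma~5.1]{san}, and the product of
a flat function with $\log|z|$ occurs in the lifting formula of
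\cite{pt}.

\section{Statement of the result}

Everything is of class $C^\infty$, and \emph{flat} means having zero
Taylor series. Let $(M,\omega)$ be a symplectic $4$-manifold. A
\emph{momentum map} is a map $F=H_1+iH_2:M\to\C$, of rank $2$ almost
everywhere, with $\{H_1,H_2\}=0$. The connected components of its
fibres are the \emph{leaves} of a singular foliation $\F$.

The linear model is $\R^4=\C^2$, with $z=x-iy$, $w=\xi+i\eta$, and
\[
\omega=\re(dw\wedge dz),\qquad
q=zw=q_1+iq_2=(x\xi+y\eta)+i(x\eta-y\xi).
\]

\begin{defi}
  The foliation is of \textbf{simple focus-focus type} if $F$ has only
  one critical point $m$, the leaf $\Lambda$ through $m$ is compact,
  and in some symplectic basis of $T_mM$ the Hessians of $H_1,H_2$
  span the same space as those of $q_1,q_2$.\footnote{In \cite{san} a
    point is regular if \emph{some} momentum map defining $\F$ has
    rank $2$ there. The germs are the same: the rank of $F$ is then
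    locally constant on $\Lambda\setminus\{m\}$, it is $2$ near $m$,
    and every component of $\Lambda\setminus\{m\}$ accumulates at
    $m$.} Two such foliations have \textbf{equivalent germs} if there
  is a symplectomorphism, taking leaves to leaves, between saturated
  neighbourhoods of their singular leaves.
\end{defi}

Let $\series$ be the space of real formal series without constant
term. Let $\Gamma$ be the group of transformations of this space
generated by those sending $S(X,Y)$ to
\begin{equation}
  \label{equ:gamma}
  S(X,Y)+2\pi Y,\qquad S(X,-Y),\qquad \pi Y-S(-X,-Y).
\end{equation}
This group reflects the choice of two signs and of the determination
of an angle. A \emph{marking} of a germ fixes these choices. Markings
and the regularised action are defined in
Definition~\ref{defi:invariant}.

\begin{theo}
  \label{theo:main}
  The Taylor series of the regularised action induces a bijection from
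  the set of equivalence classes of germs of simple focus-focus type
  onto $\series/\Gamma$. For marked germs, it induces a bijection onto
  $\series$.
\end{theo}

The second assertion is the theorem of \cite{san} with its implicit
choices made explicit. The first is the corrected form for unmarked
germs \cite{sepe,pt}; Lemma~\ref{lemm:sym} shows that $\Gamma$ cannot
be left out.

We use the local normal form in the following version.

\begin{theo}[Eliasson \cite{eliasson}; see also \cite{chaperon,vw}]
  \label{theo:eliasson}
  At a focus-focus point $m$ there are a germ of symplectomorphism
  $e:(\C^2,0)\to(M,m)$ and a germ of diffeomorphism
  $g:(\C,0)\to(\C,F(m))$ such that $F\circ e=g\circ q$.
\end{theo}

\section{The regularised action}

We write $c=c_1+ic_2$ for the variable of the base; on $\C^2$ it
stands for $zw$. For a real function $f(c)$ we put
$f'=\partial_1f-i\partial_2f$, so that $df=\re(f'dc)$. Hamiltonian
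vector fields are defined by $\iota_{X_h}\omega=-dh$. When its flows
are complete, a momentum map $F$ generates an action of $\C$, in which
$t$ acts by the time-one flow of $\re(tF)$. The time-one flow of
$f\circ F$ acts on $F^{-1}(c)$ as $f'(c)$. In the linear model,
\[
t\cdot(z,w)=(e^tz,e^{-t}w).
\]

Let $S$ be a real function defined near $0\in\C$, with $S(0)=0$, and
let $\lambda=e^{S'}$. Choose an open disc $D$ centred at $0$ on which
$2|c|\le|\lambda(c)|$. In $N=q^{-1}(D)$ define
\[
T_S:\{w\ne0\}\to\{z\ne0\},\qquad
T_S(z,w)=\Bigl(\frac{\lambda(c)}{w},\frac{cw}{\lambda(c)}\Bigr).
\]
This is the map $(z,w)\mapsto(1/w,zw^2)$, which preserves
$dw\wedge dz$, followed by the time-one flow of $S\circ q$. Hence it
is a symplectomorphism. It preserves $q$ and commutes with the action.
Where $c\ne0$, it multiplies $z$ by $\lambda(c)/c$.

Let $M_S$ be the quotient of $N$ by the equivalence relation generated
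by $p\sim T_S(p)$, and write $[z,w]$ for the class of $(z,w)$.

\begin{lemm}
  \label{lemm:model}
  $M_S$ is a symplectic manifold, and $q$ induces a proper momentum
  map $F_S:M_S\to D$ with connected fibres. Its foliation $\F_S$ is of
  simple focus-focus type.
\end{lemm}

\begin{proof}
  For $n\ge1$ the graph of $T_S^n$ is the closed subset of $N\times N$
  given by
  \begin{equation}
    \label{equ:graph}
    zw=\hat z\hat w=c,\qquad c^{n-1}\hat zw=\lambda(c)^n.
  \end{equation}
  On it $|\hat zw|\ge2^{n-1}|\lambda(c)|>|c|$. So these graphs form a
  locally finite family and miss the diagonal. The equivalence
  relation is therefore closed, and the projection, which is open, is
  locally injective. Thus $M_S$ is Hausdorff, and it has an atlas whose
  transition maps are powers of $T_S$.

  For $c\ne0$ the coordinate $z$ identifies $F_S^{-1}(c)$ with the
  torus $\C^*/(\lambda(c)/c)^{\Z}$. Since $[0,w]=[\lambda(0)/w,0]$,
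  each point of $F_S^{-1}(0)$ is $[z,0]$ for exactly one $z\in\C$. So
  the fibres are connected. Every class meets
  $\{|z|\le|\lambda(c)|,\ |w|\le1\}$, so $F_S$ is proper. Its only
  critical point is $[0,0]$.
\end{proof}

\begin{prop}
  \label{prop:quotient}
  Every germ of simple focus-focus type is equivalent to some $\F_S$.
\end{prop}

\begin{proof}
  Take a chart $e$ as in Theorem~\ref{theo:eliasson} and replace $F$ by
  $g^{-1}\circ F$, so that $F\circ e=q$. The fibre $F^{-1}(0)$ is
  locally connected, so $\Lambda$ has a relatively compact open
  neighbourhood $V$ with $\overline V\cap F^{-1}(0)=\Lambda$. Replace
  $M$ by $V\cap F^{-1}(D)$, where $D$ is a small disc missing
  $F(\partial V)$. The fibres are now compact, so $\C$ acts on $M$. We
  may assume that $e$ is defined on
  $B=\{(z,w)\in N:|z|,|w|<\rho\}$, where $N=q^{-1}(D)$ and $\rho^2$
  exceeds the radius of $D$.

  1. \emph{Extending the chart.} For $p\in N$, the set of $t$ with
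  $t\cdot p\in B$ is non-empty and convex, and on it
  \[
  E(p)=(-t)\cdot e(t\cdot p)
  \]
  is locally constant, hence constant. This defines an equivariant
  local symplectomorphism $E:N\to M$ extending $e$, with $F\circ E=q$.
  It is injective on the axis $\{w=0\}$, because any two points of
  this axis are moved into $B$ by a common $t$.

  2. \emph{The two axes meet.} The map $z\mapsto E(z,0)$ is thus a
  homeomorphism from $\C^*$ onto an orbit in $\Lambda\setminus\{m\}$.
  The orbits in $\Lambda\setminus\{m\}$ are open in it, hence also
  closed in it. As $\Lambda$ is compact, $E(z,0)\to m$ when
  $z\to\infty$. For large $z$ we therefore have $E(z,0)=e(p)$ with
  $p\in B$ and $q(p)=0$. By injectivity $p$ is not on the axis
  $\{w=0\}$, so $p=(0,w)$ with $w\ne0$. By equivariance,
  $E(0,1)=E(b,0)$ with $b=zw\ne0$.

  3. \emph{The generating function.} Apply to $E(c,1)$ the local
  inverse of $E$ near $(b,0)$. Since $c\mapsto(c,1)$ is a Lagrangian
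  section of $q$, we obtain another one, through $(b,0)$. Write it as
  $c\mapsto(e^{\sigma(c)},ce^{-\sigma(c)})$ with $\sigma$ smooth. Where
  $z\ne0$ we have
  \begin{equation}
    \label{equ:omega}
    \omega=\re(dc\wedge d\log z),
  \end{equation}
  so the form $\re(\sigma\,dc)$ is closed. Thus $\sigma=S'$ for a
  unique real $S$ with $S(0)=0$. After shrinking $D$, this says that
  $E\circ T_S=E$ at the points $(c,1)$. By equivariance the same holds
  on all of $\{w\ne0\}$.

  4. \emph{Passing to the quotient.} Hence $E$ induces a local
  symplectomorphism $\bar E:M_S\to M$ with $F\circ\bar E=F_S$. By
  step~1 it is injective on the compact fibre
  $F_S^{-1}(0)=\{[z,0]\}$. It is then injective on a neighbourhood of
  that fibre, which we may take saturated since $F_S$ is proper. The
  image of a fibre of $F_S$ is compact, connected, and open in a fibre
  of $F$, so it is a leaf.
\end{proof}

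\begin{defi}
  \label{defi:invariant}
  The function $S$ just constructed is the \textbf{regularised
    action}, and $(S)^\infty\in\series$ is its Taylor series. It
  depends on the chart $e$ and on the logarithm $\sigma(0)$ of $b$. A
  \textbf{marking} is a pair $(Q,\theta)$ produced by some such choice,
  where $Q$ is the Hessian at $m$ of $g^{-1}\circ F$ and
  $\theta=\partial_2S(0)$. An equivalence of marked germs is required
  to preserve both.
\end{defi}

To justify the name, let $c\ne0$. The \emph{period lattice}
$L_c\subset T_c^*\C$ consists of the covectors $df(c)$ such that the
time-one flow of $f\circ F_S$ is the identity on $F_S^{-1}(c)$. On the
torus $\C^*/(\lambda(c)/c)^{\Z}$ this means
$f'(c)\in2\pi i\Z+(S'(c)-\log c)\Z$. Therefore
\begin{equation}
  \label{equ:periods}
  L_c=\Z\,2\pi dc_2\oplus\Z\,dA,\qquad
  \text{where}\quad A=S-\re(c\log c-c).
\end{equation}
So $A$ is an action, and $S$ is the function defined in
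\cite[Section~3]{san}.

\section{Uniqueness}

The transformations \eqref{equ:gamma} also act on functions $S$, with
$(X,Y)=(c_1,c_2)$.

\begin{lemm}
  \label{lemm:sym}
  If $\tilde S$ is obtained from $S$ by one of the three
  transformations \eqref{equ:gamma}, then $\F_S$ and $\F_{\tilde S}$
  are equivalent, by a map covering $c\mapsto c$, $c\mapsto\bar c$,
  $c\mapsto-c$ respectively.
\end{lemm}

\begin{proof}
  In the three cases $\tilde\lambda(c)$ equals $\lambda(c)$,
  $\overline{\lambda(\bar c)}$ and $-\lambda(-c)$. By
  \eqref{equ:graph} with $n=1$, the symplectic maps sending $(z,w)$ to
  $(z,w)$, $(\bar z,\bar w)$ and $(w,-z)$ conjugate $T_S$ to
  $T_{\tilde S}$, $T_{\tilde S}$ and $T_{\tilde S}^{-1}$ respectively.
\end{proof}

Now let $\varphi$ be any equivalence from $\F_S$ to $\F_{\tilde S}$.
Then $F_{\tilde S}\circ\varphi=G\circ F_S$, where
$G(c)=F_{\tilde S}(\varphi[c,1])$ is smooth. The same applies to
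$\varphi^{-1}$, so $G=G_1+iG_2$ is a local diffeomorphism. It fixes
$0$, since the other fibres are tori.

\begin{prop}
  \label{prop:unique}
  There are signs $\varepsilon_1,\varepsilon_2$ such that
  $G_1-\varepsilon_1c_1$ is flat and $G_2=\varepsilon_2c_2$. If both
  signs are $+1$, then $(\tilde S)^\infty-(S)^\infty\in2\pi\Z\,Y$. In
  all cases $(\tilde S)^\infty\in\Gamma\cdot(S)^\infty$.
\end{prop}

\begin{proof}
  Work on a small disc slit along a radius, with continuous
  determinations of $\log c$ and $\log G=\log c+u$. On each ray
  $c=rv$, the ratio $G/c$ extends smoothly to $r=0$ with a non-zero
  value. So $u$ is smooth on each ray, up to and including $r=0$.

  Since $\varphi$ conjugates the flows of $f\circ G\circ F_S$ and
  $f\circ F_{\tilde S}$ for every $f$, we have
  $G^*\tilde L_{G(c)}=L_c$. By \eqref{equ:periods}, the bases
  $(2\pi dG_2,d(\tilde A\circ G))$ and $(2\pi dc_2,dA)$ differ by a
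  constant matrix in $GL_2(\Z)$. This matrix is triangular, because
  $dG_2$ is bounded near $0$ and $dA$ is not. All four primitives tend
  to $0$ along rays, so
  \[
  G_2=\varepsilon_2c_2,\qquad
  \tilde A\circ G=\varepsilon_1A+2\pi nc_2
  \]
  with $\varepsilon_j=\pm1$ and $n\in\Z$. Written out, the second
  equation is
  \begin{equation}
    \label{equ:key}
    \tilde S\circ G-\varepsilon_1S-2\pi nc_2-\re(Gu)
    =\re\bigl((G-\varepsilon_1c)(\log c-1)\bigr).
  \end{equation}

  On a ray, the left-hand side is smooth at $r=0$, and the right-hand
  side is $(G_1-\varepsilon_1c_1)\log r$ plus a smooth function. By
  Taylor's formula, no smooth function is asymptotic to $ar^k\log r$
  with $a\ne0$. Hence $G_1-\varepsilon_1c_1$ is flat on each ray. Every
  homogeneous part of its Taylor series then vanishes on these rays,
  so it is flat.

  Suppose that both signs are $+1$. Then $G-c$ is flat, and we may
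  take for $u$ the principal logarithm of $G/c$. On each ray, $u$ and
  the right-hand side of \eqref{equ:key} are $O(r^k)$ for all $k$. So
  $\tilde S\circ G-S-2\pi nc_2$ is flat, and
  $(\tilde S)^\infty=(S)^\infty+2\pi nY$. The other signs reduce to
  this case on composing $\varphi$ with the equivalences of
  Lemma~\ref{lemm:sym}.
\end{proof}

\section{Injectivity}

\begin{prop}
  \label{prop:flat}
  If $P$ is flat at $0$, then $\F_S$ and $\F_{S+P}$ are equivalent, by
  a map tangent to the identity at $[0,0]$.
\end{prop}

\begin{proof}
  For $s\in[0,1]$ let $T_s=T_{S+sP}$, with one disc $D$ for all $s$.
  Where $c\ne0$, the map $T_s$ increases $\log|z|$ by
  \[
  \ell_s(c)=\partial_1(S+sP)(c)-\log|c|\ \ge\ \log2.
  \]
  Put $f_s=P/\ell_s$ and
  \begin{equation}
    \label{equ:h}
    h_s(z,w)=f_s(zw)\log|z|,
  \end{equation}
  both extended by zero where $c=0$.

  1. \emph{Smoothness.} On a compact subset of $N$ we have
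  $|c|\le C|z|$. So each derivative in $(s,z,w)$ of
  $\log|z|/\ell_s(zw)$ is $O(|c|^{-k})$ for some $k$. Each derivative
  of $P(zw)$ is $O(|c|^j)$ for all $j$, and hence so is each derivative
  of $h_s$. Therefore $h_s$ is smooth, jointly with $s$, and flat along
  $q^{-1}(0)$. In the same way $f_s$ is smooth and flat at $0$. By
  construction,
  \begin{equation}
    \label{equ:cobord}
    h_s\circ T_s-h_s=P\circ q\qquad\text{on }\{w\ne0\}.
  \end{equation}

  2. \emph{The flow.} The flow $\psi_s$ of the time-dependent
  Hamiltonian $h_s$ fixes $q^{-1}(0)$ pointwise. Elsewhere, by
  \eqref{equ:omega}, Hamilton's equations in the variables $c$ and
  $\zeta=\log z$ are
  \[
  \dot c=-f_s(c),\qquad \dot\zeta=f_s'(c)\,\re\zeta.
  \]
  The first involves $c$ alone and has $0$ as an equilibrium, so its
  flow $g_s$ exists for $s\in[0,1]$ on a smaller disc $D'$. The second
  is linear in $\zeta$, so it can be solved forwards and backwards over
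  any solution of the first. Thus $\psi_s$ is a symplectomorphism from
  $q^{-1}(D')$ onto $q^{-1}(g_s(D'))$, and $q\circ\psi_s=g_s\circ q$.
  It preserves both axes and is tangent to the identity at the origin.

  3. \emph{The conjugacy.} The map $T_s$ is $T_S$ followed by the
  time-$s$ flow of $P\circ q$. Hence, for $p\in q^{-1}(D')$ with
  $w\ne0$, the path $s\mapsto T_s(\psi_s(p))$ is a trajectory of the
  Hamiltonian $P\circ q+h_s\circ T_s^{-1}$. By \eqref{equ:cobord} this
  Hamiltonian equals $h_s$. The path starts at $T_S(p)$, so
  \[
  T_s\circ\psi_s=\psi_s\circ T_S.
  \]
  Therefore $\psi_1$ descends to the required equivalence.
\end{proof}

\section{Surjectivity}

By Borel's lemma, every element of $\series$ is the Taylor series of a
smooth function $S$. Run the proof of Proposition~\ref{prop:quotient}
on $\F_S$, with the chart $e(z,w)=[z,w]$. Then $E$ is the projection
$N\to M_S$, and $[c,1]=[\lambda(c),c/\lambda(c)]$. So $S$ is a
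regularised action of $\F_S$, and every series occurs.

\begin{proof}[End of the proof of Theorem~\ref{theo:main}]
  By Proposition~\ref{prop:quotient}, a germ is equivalent to $\F_S$
  for any of its regularised actions $S$. By
  Proposition~\ref{prop:unique}, the orbit $\Gamma\cdot(S)^\infty$
  depends only on the equivalence class of the germ. By
  Lemma~\ref{lemm:sym} and Proposition~\ref{prop:flat}, it determines
  that class. We have just seen that every orbit occurs.

  An equivalence of marked germs preserves $Q$, which forces
  $\varepsilon_1=\varepsilon_2=1$ in Proposition~\ref{prop:unique}. It
  preserves $\theta$, which then forces
  $(\tilde S)^\infty=(S)^\infty$. Conversely, the equivalences of
  Propositions~\ref{prop:quotient} and~\ref{prop:flat} preserve $Q$,
  and $\theta$ is a coefficient of $(S)^\infty$. So marked germs with
  the same series are equivalent.
\end{proof}

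\section{Further remarks}

\paragraph{Automorphisms of the local model.}
The local statement on which the earlier proofs rest
\cite[Lemma~4.1]{san} is now a corollary. Let $\chi$ be a germ of
symplectomorphism of $(\C^2,0)$ with $q\circ\chi=G\circ q$, where $G$
is a local diffeomorphism. Then $p\mapsto[\chi^{-1}(p)]$ is an Eliasson
chart of $M_0$. Proposition~\ref{prop:quotient} turns it into an
equivalence from $\F_0$ to some $\F_S$ covering $G$. By
Proposition~\ref{prop:unique}, $G_2=\pm c_2$ and $G_1\mp c_1$ is flat,
the two signs being independent.

\paragraph{Monodromy.}
When $c$ turns once around $0$, formula \eqref{equ:periods} changes
$A$ into $A+2\pi c_2$. This gives the monodromy matrix
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ of
\cite{zung}.

\paragraph{Several singular points.}
We have not treated leaves with more than one focus-focus point. Their
classification is sketched in \cite[Section~7]{san} and proved in
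\cite{pt}.

\begin{thebibliography}{9}

\bibitem{abn}
M.~Abouzaid, N.~Bottman, and Y.~Niu.
\newblock The focus-focus addition graph is immersed.
\newblock arXiv:2409.10377, 2024.

\bibitem{chaperon}
M.~Chaperon.
\newblock Normalisation of the smooth focus-focus: a simple proof.
\newblock {\em Acta Math. Vietnam.}, 38:3--9, 2013.
\newblock With an appendix by Jiang Kai.

\bibitem{dmt}
J.-P. Dufour, P.~Molino, and A.~Toulet.
\newblock Classification des syst\`emes int\'egrables en dimension 2 et
  invariants des mod\`eles de Fomenko.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 318:949--952, 1994.

\bibitem{eliasson}
L.~H. Eliasson.
\newblock {\em Hamiltonian systems with Poisson commuting integrals}.
\newblock PhD thesis, University of Stockholm, 1984.

\bibitem{pt}
\'A.~Pelayo and X.~Tang.
\newblock \VN's conjecture on focus-focus singular fibers with multiple
  pinched points.
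\newblock {\em J. Fixed Point Theory Appl.}, 26, 2024.
\newblock arXiv:1803.00998.

\bibitem{sepe}
D.~Sepe and S.~\VN.
\newblock Integrable systems, symmetries, and quantization.
\newblock {\em Lett. Math. Phys.}, 108:499--571, 2018.
\newblock arXiv:1704.06686.

\bibitem{san}
S.~\VN.
\newblock On semi-global invariants for focus-focus singularities.
\newblock {\em Topology}, 42:365--380, 2003.
\newblock arXiv:math/0208245.

\bibitem{vw}
S.~\VN\ and C.~Wacheux.
\newblock Smooth normal forms for integrable Hamiltonian systems near a
  focus-focus singularity.
\newblock {\em Acta Math. Vietnam.}, 38:107--122, 2013.
\newblock arXiv:1103.3282.

\bibitem{zung}
N.~T. Zung.
\newblock A note on focus-focus singularities.
\newblock {\em Differential Geom. Appl.}, 7:123--130, 1997.

\end{thebibliography}

\end{document}
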